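\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\SLtwo}{\mathrm{SL}_2(\Z)}
\newcommand{\Mp}{\mathrm{Mp}_2(\Z)}
\newcommand{\dd}{\mathscr D}
\newcommand{\Heat}{\mathcal H}
\newcommand{\GHeat}{\mathscr H}
\newcommand{\Wr}{\mathscr W}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bTh}{\boldsymbol\Theta}
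\newcommand{\bg}{\mathbf g}
\newcommand{\bG}{\mathbf G}
\newcommand{\GA}{\mathbf G^{\mathrm A}}
\newcommand{\GP}{\mathbf G^{\mathrm P}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\rjet}{\mathsf r}

\title[A direct construction of the canonical $k$-rank lift]
{Canonical $k$-Rank Lifts:\\
Direct Construction, Optimality,\\
and Rademacher Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Jo attached to Garvan's $k$-rank a canonical vector-valued harmonic
Maass form of weight $3/2$.  They proved that its normalization is optimal,
found its principal part, and expressed its coefficients, up to a cusp form,
by Rademacher series.  We give short proofs of both of their main theorems.

The normalization conditions have exactly one smooth solution.  It is modular
because it is unique, and the heat equation shows that it is harmonic with
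the required shadow.  No reference lift is needed.  The Rademacher series
converge by the same resolvent formula that defines the Poincar\'e series;
the only estimate for Kloosterman sums used as input is the trivial one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A holomorphic Jacobi form can be described by its theta coefficients or by
finitely many of its Taylor coefficients \cite{EZ}.  The heat equation links
the two descriptions, and a Wronskian of theta functions carries one to the
other.

For Appell functions the Taylor coefficients are no longer quasimodular.
Bringmann \cite{Bringmann} studied their completions in the case of Dyson's
rank.  Jin and Jo \cite{JJ} treated Garvan's $k$-rank \cite{Garvan}, and showed
that one vector-valued harmonic Maass form accounts for all the completed
coefficients up to holomorphic modular forms.  Their proof starts from a
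harmonic Maass form constructed elsewhere and corrects it.  We show that the
heat equation and the Wronskian already produce the form.

Fix $k\ge2$ and write
\[
 \ell=2k-1,\qquad d=k-1,\qquad q=\e^{2\pi\ii\tau},\qquad X=2\pi\ii z,\qquad
 U=\frac{\ell}{24}E_2(\tau)X^2 .
\]
We use the generating function $R_k$ of the modified $k$-rank only through its
Lambert series
\begin{equation}
 A:=\frac{(q;q)_\infty R_k(\e^X;q)}{2\sinh(X/2)}
 =\sum_{n\in\Z}\frac{(-1)^nq^{\ell n^2/2}}{2\sinh(X/2+\pi\ii n\tau)} .
 \label{eq:A}
\end{equation}

\subsection{The Taylor family and its canonical lift}

Let $\widehat A$ be Zwegers's completion of $A$, recalled in
\eqref{eq:Ahat}.  The completed Taylor coefficients $\rjet_{2n+1}$ are defined
by expanding in the holomorphic direction at $z=0$:
\begin{equation}
 \e^U\widehat A
 =\frac1X+\eta\sum_{n\ge0}\frac{\rjet_{2n+1}}{(2\pi\ii)^{2n+1}}X^{2n+1}.
 \label{eq:r}
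\end{equation}
The same formula with $A$ in place of $\widehat A$ defines their holomorphic
parts $\rjet_{2n+1}^+$.  For $j\in\Z$ put
\[
 \lambda_j=\frac\ell2-j,\qquad \alpha_j=\frac{\lambda_j^2}{2\ell},\qquad
 \theta_j=\sum_{m\in\Z}(-1)^mq^{(\lambda_j+\ell m)^2/(2\ell)} .
\]
The vector $\bth=(\theta_1,\ldots,\theta_d)\tr$ is a cusp form of weight $1/2$
for a unitary representation $\sigma_\ell$.  Set $\bTh=-\ii\bth$ and
$\mathbf F=-\ii\sqrt{\ell/2}\,\bTh/\eta$, and let $\dd^{[n]}$ be the higher
Serre derivatives in weight $3/2$, defined in \eqref{eq:Serre}.  The
\emph{corrections} $a_n(\bG)$ of a smooth function $\bG:\Hh\to\C^d$ are given
by
\begin{equation}
 \rjet_{2n+1}
 =\frac{(8\ell\pi^2)^n}{(2n+1)!}\,\mathbf F\tr\dd^{[n]}\bG
 +\frac{(2\pi\ii)^{2n+1}}{\eta}\,a_n(\bG).
 \label{eq:a}
\end{equation}
A \emph{lift} is a harmonic Maass form in $H_{3/2}^+(\sigma_\ell^\vee)$ with
shadow $-\bTh$.  These are the objects of \cite{JJ}, with the subscripts $k$
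and $\ell$ mostly suppressed.  The following statement contains
\cite[Theorem~1.1]{JJ}.

\begin{theorem}[Existence, uniqueness, and optimality]
\label{thm:lift}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Exactly one smooth function $\GA:\Hh\to\C^d$ satisfies $a_n(\GA)=0$ for
$0\le n<d$, and this function is a lift.
\item All the corrections $a_n(\GA)$ lie in $M_{2n+2}(\SLtwo)\cap\Q[[q]]$.
\item The corrections $a_n$ of any lift lie in $M^!_{2n+2}(\SLtwo)$ and satisfy
the scalar equation \eqref{eq:PDE}, of degree $d$ in the gauged heat
operators.  It is a triangular recurrence for $a_d,a_{d+1},\ldots$ with initial
values $a_0,\ldots,a_{d-1}$.
\item The constant term of $(-1)^da_d(\GA)$ is positive.  In particular, no
lift has $a_0=\cdots=a_d=0$.
\end{enumerate}
\end{theorem}

\subsection{Principal parts and Rademacher series}

The second statement contains \cite[Theorem~1.2]{JJ}.  The Maass--Poincar\'e
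series $\mathbb P_{a,\mu}$ and the Kloosterman sums $S(a,\mu;b,\nu;c)$ are
defined in Section~\ref{sec:rademacher}.

\begin{theorem}[The principal part and the Poincar\'e lift]
\label{thm:rademacher}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The $a$th component of $\GA$ has principal part
\[
 2\pi\ii\sqrt{\frac2\ell}\sum_{0\le m<\alpha_a}p_a(m)q^{m-\alpha_a},
 \qquad p_a(m)\in\Q .
\]
The numbers $p_a(m)$ are computed from $\rjet_1^+,\ldots,\rjet_{2d-1}^+$, and
the computation uses nothing about $R_k$ beyond
$(q;q)_\infty R_k(\e^X;q)\equiv1\pmod{q^k}$.
\item A form in $H_{3/2}^+(\sigma_\ell^\vee)$ has this principal part if and
only if it lies in $\GA+S_{3/2}(\sigma_\ell^\vee)$.  Its shadow is then
$-\bTh$.
\item The finite sum
\[
 \GP=2\pi\ii\sqrt{\frac2\ell}\sum_{a=1}^d\sum_{0\le m<\alpha_a}
 p_a(m)\,\mathbb P_{a,m-\alpha_a}
\]
is such a form.  The conditions $a_n(\GA)=0$, $0\le n<d$, determine the cusp
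form $\GA-\GP$.  For $0<\nu\in\Z-\alpha_b$, the coefficient of $q^\nu$ in the
$b$th component of $\mathbb P_{a,\mu}$ is the convergent series
\begin{equation}
 -2\pi\left(\frac\nu{|\mu|}\right)^{1/4}
 \sum_{c\ge1}\frac{S(a,\mu;b,\nu;c)}c\,
 I_{1/2}\!\left(\frac{4\pi\sqrt{|\mu|\nu}}c\right).
 \label{eq:rademacher}
\end{equation}
For fixed indices, the terms with $c>C$ contribute $O(C^{-\varepsilon})$, where
$\varepsilon>0$ depends only on $\ell$.
\end{enumerate}
\end{theorem}

\subsubsection*{What is simplified.}
In \cite{JJ} the lift is obtained by projecting a form of Li and
Schwagenscheidt \cite{LS} from a Weil representation, matching two families of
lowering formulas, and applying an isomorphism between spaces of weakly
holomorphic forms.  Rationality and optimality are then extracted from the
differential equation.  None of these steps occurs below.  One identity,
\eqref{eq:main}, turns the normalization into a $d\times d$ linear system.
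Solving the system gives the lift, the rationality statement and the principal
part together, and setting $q=0$ gives optimality.

Both \cite{JJ} and its sequel \cite{JJ2} deduce the convergence of
\eqref{eq:rademacher} from a theorem of Andersen and Anderson on Kloosterman
sums for Weil representations; see \cite[Section~8]{JJ}.  We need neither that
theorem nor the reduction to it.  Convergence is read off from one Fourier mode
of the resolvent formula, which is needed anyway to define
$\mathbb P_{a,\mu}$.  The Bruinier--Funke pairing also drops out.  Apart from
textbook facts, we quote only Zwegers's transformation law \eqref{eq:Zwegers}
and the classical integral \eqref{eq:Hejhal}.

\subsubsection*{Relation to previous work.}
The two theorems are due to Jin and Jo, and so are several ideas that we
retain.  They invert the theta Wronskian to recover the lift once it is known
to exist \cite[Section~7]{JJ}; a version without Serre derivatives is
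\cite[Proposition~3.1]{JJ2}.  We use the inversion as the construction.  The
functional in Section~\ref{sec:optimality} is their interpolation formula
\cite[Section~6.4]{JJ} in another form, and the orthogonality of the cutoff
source to cusp forms is their observation.  Our numbering refers to the August
2026 version of \cite{JJ}.  We know its later revision only through the account
in \cite[Sections~1--2]{JJ2}.

The heat equation for Zwegers's error series goes back to Bringmann and Zwegers
\cite{BZ}.  Lemma~\ref{lem:CK} is the Cohen--Kuznetsov identity in the form of
\cite{NSZ}.  The Wronskian evaluation and the Liouville argument for the Appell
equation are Zwegers's \cite{ZwPDE}.  We include short proofs of all of these.

Continuation by the resolvent is classical \cite{Fay,Hejhal}.  Bounding a
Kloosterman zeta function by the norm of the resolvent is the method of
Goldfeld and Sarnak \cite{GS}, who pair two Poincar\'e series where we restrict
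one to a strip.  Cancellation for arbitrary unitary representations of $\Mp$ is
also treated in \cite[Section~8.1]{AQ}.  We claim no novelty for the estimate
in Proposition~\ref{prop:cancellation} itself.

\subsection{Organization}

Sections~\ref{sec:heat}--\ref{sec:corrections} prove Theorem~\ref{thm:lift}, and
Sections~\ref{sec:principal}--\ref{sec:rademacher} prove
Theorem~\ref{thm:rademacher}.  The standard spectral facts used in the second
part are proved in Appendix~\ref{app:spectrum}.

\section{Conventions and normalizations}
\label{sec:conventions}

\subsubsection*{Derivatives and expansions.}
Write $\tau=u+\ii v$, $y=\operatorname{Im}z$ and $e(x)=\e^{2\pi\ii x}$.  The
operators $D=(2\pi\ii)^{-1}\partial_\tau$ and
$\partial_X=(2\pi\ii)^{-1}\partial_z$ are Wirtinger derivatives, so
$Dv=\partial_Xy=-1/(4\pi)$.  If $Xf$ is smooth near $z=0$, the \emph{expansion}
of $f$ is the formal series $\sum_{n\ge0}\partial_X^n(Xf)|_{z=0}X^{n-1}/n!$,
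which we also denote by $f$.  Expansion commutes with $D$ and $\partial_X$ on
smooth functions, with multiplication by smooth functions, and with complex
rescaling of $z$.

\subsubsection*{Theta functions.}
We have $\theta_{-j}=-\theta_j$.  For $1\le a\le d$ we have
$\theta_a\in q^{\alpha_a}(1+q\Z[[q]])$, and the numbers
$\alpha_a=(\ell-2a)^2/(8\ell)$ are distinct, nonintegral and less than $k$.  On
the standard generators of $\Mp$, Poisson summation gives the type of $\bth$ as
\[
 \sigma_\ell(\widetilde T)=\operatorname{diag}(e(\alpha_a)),\qquad
 \sigma_\ell(\widetilde S)_{ab}
 =e(-\tfrac18)\frac{2(-1)^{k+a+b}}{\sqrt\ell}\sin\frac{2\pi ab}\ell .
\]
Jacobi's function
$\vartheta(z;\tau)=\sum_{n\in\frac12+\Z}q^{n^2/2}e(n(z+\frac12))$ has simple
zeros on $\Z\tau+\Z$, changes sign under $z\mapsto z+1$, and is multiplied by
$-q^{-1/2}\e^{-X}$ under $z\mapsto z+\tau$.  Its product formula gives
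\begin{equation}
 \frac{\vartheta(z;\tau)}{\ii\eta^3}
 =X\exp\Bigl(\sum_{m\ge1}\frac{B_{2m}E_{2m}}{2m(2m)!}X^{2m}\Bigr).
 \label{eq:Jacobi}
\end{equation}

\subsubsection*{Serre derivatives.}
For $\widetilde\gamma=(\gamma,\varphi)\in\Mp$, the slash action of weight
$\kappa$ and type $\rho$ is
$f|\widetilde\gamma=\varphi^{-2\kappa}\rho(\widetilde\gamma)^{-1}f\circ\gamma$.
Put $\dd_\kappa=D-\kappa E_2/12$, $\dd^{[0]}=1$, $\dd^{[1]}=\dd_{3/2}$ and
\begin{equation}
 \dd^{[n+1]}=\dd_{2n+3/2}\dd^{[n]}-\frac{n(n+1/2)}{144}E_4\dd^{[n-1]} .
 \label{eq:Serre}
\end{equation}
On smooth functions $\dd_\kappa$ intertwines the slash actions of weights
$\kappa$ and $\kappa+2$.  Hence $\dd^{[n]}$ intertwines those of weights $3/2$
and $2n+3/2$.

\subsubsection*{Harmonic Maass forms.}
Let
\[
 \xi f=2\ii v^{3/2}\,\overline{\partial_{\bar\tau}f},\qquad
 \Delta=-v^2(\partial_u^2+\partial_v^2)
 +\tfrac32\ii v(\partial_u+\ii\partial_v).
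\]
As in \cite[Section~3]{BF}, the space $H_{3/2}^+(\sigma_\ell^\vee)$ consists of
the slash-invariant solutions of $\Delta f=0$ whose components have the shape
\begin{equation}
 f_a=\sum_{r\gg-\infty}c_a^+(r)q^r
 +\sum_{r<0}c_a^-(r)\,\Gamma(-\tfrac12,4\pi|r|v)\,q^r,\qquad r\in\Z-\alpha_a .
 \label{eq:shape}
\end{equation}
The frequency $r=0$ never occurs.  The principal part is
$\sum_{r<0}c_a^+(r)q^r$, and the shadow is $\xi f$.

\subsubsection*{Rescaling.}
Throughout, $\bG$ and $\bg$ are related by
\[
 \bG=-2\pi\ii\sqrt{2/\ell}\;\bg,
 \qquad\text{and we put}\qquad c_n=\frac{(-2\ell)^n}{(2n+1)!}.
\]
The condition $\xi\bG=-\bTh$ then reads $\xi\bg=\sqrt{\ell/2}\,\bth/(2\pi)$, and
\eqref{eq:a} reads
\begin{equation}
 a_n(\bG)=[X^{2n+1}]\,\e^U\widehat A-c_n\bth\tr\dd^{[n]}\bg .
 \label{eq:a-rescaled}
\end{equation}

\section{The heat equation and the Appell completion}
\label{sec:heat}

The higher Serre derivatives and the completion term both come from odd
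solutions of one heat equation.  Such a solution is determined by its linear
term, so the two can be compared at all orders at once.

\subsection{Odd solutions of the heat equation}

Put
\[
 \Heat=\partial_X^2+2\ell D,\qquad
 Kg=\sum_{n\ge0}c_n(D^ng)X^{2n+1},\qquad
 h_r=q^{-r^2/(2\ell)}\e^{-rX}.
\]
Then $\Heat h_r=0$.  A series $\sum_{n\ge0}f_nX^{2n+1}$ is killed by $\Heat$
exactly when $(2n+2)(2n+3)f_{n+1}=-2\ell Df_n$ for all $n$, that is, when it
equals $Kf_0$.

Since $12DE_2=E_2^2-E_4$, the gauged heat operators are
\begin{equation}
\begin{aligned}
 \GHeat_\lambda
 &:=\e^U\Bigl(\Heat-\frac{\ell(2\lambda-1)}{12}E_2\Bigr)\e^{-U}\\
 &=\partial_X^2+2\ell D-\frac\ell6E_2(X\partial_X+\lambda)
 +\frac{\ell^2}{144}E_4X^2 .
\end{aligned}
 \label{eq:gauged}
\end{equation}

\begin{lemma}[Cohen--Kuznetsov identity]
\label{lem:CK}
For smooth $g$, one has
$\e^UKg=\sum_{n\ge0}c_n(\dd^{[n]}g)X^{2n+1}$.
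\end{lemma}

\begin{proof}
Write $\e^UKg=\sum c_ng_nX^{2n+1}$, so that $g_0=g$.  This series is killed by
$\GHeat_{1/2}$.  The coefficient of $X^{2n+1}$ in that equation, divided by
$2\ell c_n$, is
\[
 -g_{n+1}+\dd_{2n+3/2}\,g_n-\frac{n(n+1/2)}{144}E_4g_{n-1}=0 .
\]
This is the recursion \eqref{eq:Serre}.
\end{proof}

\subsection{The completion term}

Let $E(t)=2\int_0^t\e^{-\pi x^2}dx$.  Zwegers's error series
\[
 \mathscr S(z;\tau)=\sum_{n\in\frac12+\Z}(-1)^{n-1/2}
 \Bigl[\operatorname{sgn}n-E\bigl((n+y/v)\sqrt{2v}\bigr)\Bigr]
 q^{-n^2/2}\e^{-nX}
\]
is even in $z$.  The completion of $A$ is
\begin{equation}
 \widehat A=A-\frac\ii2\sum_{|j|\le d}\e^{jX}\,
 \vartheta(j\tau;\ell\tau)\,\mathscr S(\ell z-j\tau;\ell\tau).
 \label{eq:Ahat}
\end{equation}
In terms of the completed level-$\ell$ Appell function, this is
$-\e^{-dX}\widehat A_\ell(z,-d\tau;\tau)$.  By Zwegers's transformation laws
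\cite[Theorem~4]{ZwAppell}, it equals $-\widehat A_\ell(z,0;\tau)$, and for
$\gamma\in\SLtwo$ with lower row $(c,\delta)$,
\begin{equation}
 \widehat A\Bigl(\frac z{c\tau+\delta};\gamma\tau\Bigr)
 =(c\tau+\delta)\exp\Bigl(-\frac{\pi\ii\ell cz^2}{c\tau+\delta}\Bigr)
 \widehat A(z;\tau).
 \label{eq:Zwegers}
\end{equation}
The transformation law of $E_2$ shows that $\e^U$ acquires the reciprocal
exponential factor.  Therefore $[X^{2n+1}]\,\e^U\widehat A$ is invariant in
weight $2n+2$.

\begin{proposition}[The completion term as a heat series]
\label{prop:completion}
Define $\bg^-=(g_1^-,\ldots,g_d^-)\tr$ by
\begin{equation}
 g_a^-=-\frac1{2\sqrt\pi}\sum_{\substack{m\in\Z\\ r=\lambda_a+\ell m}}
 (-1)^m|r|\,\Gamma\Bigl(-\frac12,\frac{2\pi r^2v}\ell\Bigr)q^{-r^2/(2\ell)} .
 \label{eq:g-minus}
\end{equation}
Then $\xi\bg^-=\sqrt{\ell/2}\,\bth/(2\pi)$, and $\widehat A$ has the expansion
$A+\bth\tr K\bg^-$.
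\end{proposition}

\begin{proof}
The first claim follows from
$\xi(\Gamma(-\frac12,4\pi nv)q^{-n})=-(4\pi n)^{-1/2}q^n$ for $n>0$.

For the second, put
$N_j(z)=q^{-j^2/(2\ell)}\e^{jX}\mathscr S(\ell z-j\tau;\ell\tau)$.  Completing
the square gives $\vartheta(j\tau;\ell\tau)=-\ii q^{-j^2/(2\ell)}\theta_j$.
Since $\theta_{-j}=-\theta_j$ and $N_{-j}(z)=N_j(-z)$, we obtain
\[
 \widehat A-A=-\sum_{a=1}^d\theta_a\,\frac{N_a(z)-N_a(-z)}2 .
\]
With $n=m+\frac12$ and $r=\ell n-a=\lambda_a+\ell m$, the definition of
$\mathscr S$ becomes
\[
 N_a=\sum_{m\in\Z}(-1)^m\bigl(\operatorname{sgn}r-E(t)\bigr)h_r,\qquad
 t=r\sqrt{2v/\ell}+y\sqrt{2\ell/v}.
\]
The terms and their derivatives are $O(\e^{-\pi r^2v/\ell+O(|r|)})$ locally
uniformly, so we may differentiate termwise.  We have
\[
 t_X:=\partial_Xt=-\frac{\sqrt{2\ell/v}}{4\pi},\qquad
 2\ell Dt=2\pi t\,t_X^2+2rt_X,\qquad E''(t)=-2\pi tE'(t),
\]
and hence
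\[
 \Heat\bigl(E(t)h_r\bigr)
 =E'(t)h_r\bigl(-2\pi t\,t_X^2-2rt_X+2\ell Dt\bigr)=0 .
\]
Thus $\Heat N_a=0$, and the odd part of the expansion of $-N_a$ is $K$ applied
to $-\partial_XN_a|_{z=0}$.  Writing $x=2\pi r^2v/\ell$, the $m$th term of this
derivative is $(-1)^mq^{-r^2/(2\ell)}$ times
\[
 |r|\Bigl(\operatorname{erfc}\sqrt x-\frac{\e^{-x}}{\sqrt{\pi x}}\Bigr)
 =-\frac{|r|}{2\sqrt\pi}\,\Gamma(-\tfrac12,x).
\]
So the derivative is $g_a^-$.
\end{proof}

Combining \eqref{eq:a-rescaled}, Lemma~\ref{lem:CK} and
Proposition~\ref{prop:completion}, we find that for every smooth $\bG$,
\begin{equation}
 \mathscr C_{\bG}:=\frac1X+\sum_{n\ge0}a_n(\bG)X^{2n+1}
 =\e^U\bigl(A-\bth\tr K(\bg-\bg^-)\bigr).
 \label{eq:main}
\end{equation}
Each part of Theorem~\ref{thm:lift} will be read from this identity.

\section{The theta Wronskian and the construction of the lift}
\label{sec:construction}

The conditions $a_0=\cdots=a_{d-1}=0$ are differential equations for $\bg$.
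The Leibniz rule moves all derivatives off the unknown and leaves a linear
system with matrix $\Wr\tr$, where
$\Wr=(\bth,D\bth,\ldots,D^{d-1}\bth)$.

\subsection{Inversion of the first \texorpdfstring{$d$}{d} coefficients}

\begin{lemma}[The theta Wronskian]
\label{lem:Wronskian}
The matrix $\Wr$ is invertible at every point of $\Hh$, and
$\operatorname{diag}(q^{-\alpha_a})\Wr\in\mathrm{GL}_d(\Q[[q]])$.
\end{lemma}

\begin{proof}
The second matrix has entries in $\Q[[q]]$, and its constant term is the
Vandermonde matrix of the distinct numbers $\alpha_a$.  This proves the second
claim.  Replacing the columns of $\Wr$ by iterated Serre derivatives does not
change the determinant.  So $\det\Wr$ is modular of weight $d(2d-1)/2$ with a
unitary multiplier.  As $\sum_a\alpha_a=d(2d-1)/24$, the quotient
$\det\Wr/\eta^{d(2d-1)}$ is holomorphic in $|q|<1$ and nonzero at $q=0$.  Its
absolute value is $\SLtwo$-invariant and so attains a maximum in that disc.
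The quotient is therefore a nonzero constant.
\end{proof}

\begin{lemma}[Inversion]
\label{lem:inversion}
Let $f=\sum_{n\ge0}c_nb_nX^{2n+1}$ have smooth coefficients.  Exactly one smooth
function $\bg=\mathcal I(f)$ satisfies $\bth\tr K\bg\equiv f\pmod{X^\ell}$,
namely
\begin{equation}
 \mathcal I(f)=\Wr^{-\mathsf T}
 \Bigl(\sum_{j=0}^n(-1)^j\binom njD^{n-j}b_j\Bigr)_{0\le n<d}.
 \label{eq:inverse}
\end{equation}
If the $b_n$ are holomorphic and lie in $q^N\Q[[q]]$, then $\mathcal I(f)$ is
holomorphic and its $a$th component lies in $q^{N-\alpha_a}\Q[[q]]$.
\end{lemma}

\begin{proof}
The congruence says that $\bth\tr D^n\bg=b_n$ for $0\le n<d$.  By the Leibniz
rule,
\[
 (D^n\bth)\tr\bg=\sum_{j=0}^n(-1)^j\binom njD^{n-j}\bigl(\bth\tr D^j\bg\bigr).
\]
The map $(b_n)\mapsto\bigl(\sum_j(-1)^j\binom njD^{n-j}b_j\bigr)$ is triangular
with diagonal entries $\pm1$, hence injective.  The congruence is therefore
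equivalent to the equation obtained by applying this map to both sides, whose
left side is $\Wr\tr\bg$.  All the claims now follow from
Lemma~\ref{lem:Wronskian}.
\end{proof}

\subsection{Modularity from uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:lift}\textup{(i)} and \textup{(ii)}]
Expanding the denominators in \eqref{eq:A} gives
\begin{equation}
 A=\frac1{2\sinh(X/2)}
 -2\sum_{n\ge1}\ \sum_{r\in\frac12+\Z_{\ge0}}(-1)^nq^{\ell n^2/2+nr}\sinh(rX).
 \label{eq:A-series}
\end{equation}
Thus $A-\e^{-U}/X$ is an odd power series in $X$ whose coefficients are
holomorphic and lie in $\Q[[q]]$.  By \eqref{eq:main}, the first $d$ corrections
of $\bG$ vanish if and only if
\[
 \bth\tr K(\bg-\bg^-)\equiv A-\e^{-U}/X\pmod{X^\ell}.
\]
By Lemma~\ref{lem:inversion} there is exactly one smooth solution:
\begin{equation}
 \bg=\bg^++\bg^-,\qquad \bg^+=\mathcal I\bigl(A-\e^{-U}/X\bigr),\qquad
 g_a^+\in q^{-\alpha_a}\Q[[q]] .
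 \label{eq:solution}
\end{equation}
Let $\GA=-2\pi\ii\sqrt{2/\ell}\,\bg$.

By \eqref{eq:a-rescaled}, the same conditions can be written
\[
 c_n\bth\tr\dd^{[n]}\bg=[X^{2n+1}]\,\e^U\widehat A\qquad(0\le n<d).
\]
Slash the $n$th equation by $\widetilde\gamma\in\Mp$ in weight $2n+2$.  The
right side is unchanged.  The left side becomes
$c_n\bth\tr\dd^{[n]}(\bg|\widetilde\gamma)$, where $\bg$ is slashed in weight
$3/2$ and type $\sigma_\ell^\vee$.  Uniqueness gives
$\bg|\widetilde\gamma=\bg$.  Since $\bg^+$ is holomorphic,
\eqref{eq:solution} and \eqref{eq:g-minus} show that $\bg$ is harmonic of the
shape \eqref{eq:shape}, and Proposition~\ref{prop:completion} gives
$\xi\GA=-\bTh$.  This proves (i).

By \eqref{eq:a-rescaled}, each $a_n(\GA)$ is now invariant in weight $2n+2$.  By
\eqref{eq:main} it is a coefficient of $\e^U(A-\bth\tr K\bg^+)$.  These
coefficients are holomorphic and lie in $\Q[[q]]$, because
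$\theta_aD^jg_a^+\in\Q[[q]]$ for all $j$.  This proves (ii).
\end{proof}

\section{The correction equation and optimality}
\label{sec:corrections}

The term $\bth\tr K(\bg-\bg^-)$ in \eqref{eq:main} can be eliminated by a
differential operator.  We do this first for general $\tau$ and then at $q=0$.
The two arguments are independent.

\subsection{The scalar equation and its recurrence}

Let $\bth^{\langle0\rangle}=\bth$ and
$\bth^{\langle r+1\rangle}=\dd_{2r+1/2}\bth^{\langle r\rangle}$.  By
Lemma~\ref{lem:Wronskian} there is a unique relation
\begin{equation}
 \sum_{r=0}^dF_{2d-2r}\,\bth^{\langle r\rangle}=0,\qquad F_0=1,
 \label{eq:MLDE}
\end{equation}
and its coefficients are holomorphic and lie in $\Q[[q]]$.  Uniqueness shows
that $F_j\in M_j(\SLtwo)$.  Put
\[
 \mathscr Q=\sum_{r=0}^d(2\ell)^{d-r}F_{2d-2r}\,
 \GHeat_{2r-1}\cdots\GHeat_3\GHeat_1 ,
\]
where the product is empty for $r=0$.

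\begin{proposition}[Scalar correction equation]
For every smooth $\bG$,
\begin{equation}
 \mathscr Q\,\mathscr C_{\bG}=\frac{(\ell-1)!}{X^\ell}
 \exp\Bigl(-\ell\sum_{m\ge2}\frac{B_{2m}E_{2m}}{2m(2m)!}X^{2m}\Bigr).
 \label{eq:PDE}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal Q=\e^{-U}\mathscr Q\,\e^U$.  If $\Heat h=0$ and $f$ depends only on
$\tau$, then
\[
 \bigl(\Heat-\tfrac{\ell\kappa}6E_2\bigr)(fh)=2\ell(\dd_\kappa f)h .
\]
Iterating and using \eqref{eq:MLDE} gives $\mathcal Q(\theta_jh)=0$ for
$|j|\le d$.  Hence $\mathscr Q\,\mathscr C_{\bG}=\e^U\mathcal QA$ by
\eqref{eq:main}.

We evaluate $\mathcal QA$ as in \cite{ZwPDE}.  The operation
$f^*(X)=-q^{-\ell/2}\e^{-\ell X}f(X+2\pi\ii\tau)$ commutes with $\Heat$, and so
with $\mathcal Q$.  Shifting the index in \eqref{eq:A} and writing
$X_n=X+2\pi\ii n\tau$, we get
\[
 A-A^*=\sum_{n\in\Z}(-1)^nq^{\ell n^2/2}\,
 \frac{1-\e^{-\ell X_n}}{2\sinh(X_n/2)}
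 =\sum_{|j|\le d}\theta_jh_{\lambda_j},
\]
since the fraction equals $\sum_{|j|\le d}\e^{-\lambda_jX_n}$.  Thus
$(\mathcal QA)^*=\mathcal QA$.  Moreover, $\mathcal QA$ changes sign under
$z\mapsto z+1$, is holomorphic off $\Z\tau+\Z$, and begins with
$(\ell-1)!X^{-\ell}$ at $z=0$.  So $\vartheta(z;\tau)^\ell\mathcal QA$ is an
entire elliptic function, and
$\mathcal QA=(\ell-1)!(\ii\eta^3/\vartheta)^\ell$.  Now apply
\eqref{eq:Jacobi}; the factor $\e^U$ cancels the term $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}\textup{(iii)}]
For a lift, $\bg-\bg^-$ is holomorphic with a finite principal part.  So
$a_n(\bG)$ is weakly holomorphic by \eqref{eq:main}, and has weight $2n+2$ by
\eqref{eq:a-rescaled}.  The only term of \eqref{eq:gauged} that lowers the
degree in $X$ is $\partial_X^2$.  For $n\ge0$, the coefficient of $X^{2n+1}$ on
the left of \eqref{eq:PDE} is therefore
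\[
 \frac{(2n+2d+1)!}{(2n+1)!}\,a_{n+d}(\bG)
\]
plus a differential expression in the corrections of smaller index.  This is
the triangular recurrence.
\end{proof}

\subsection{The constant term of the next correction}
\label{sec:optimality}

\begin{proof}[Proof of Theorem~\ref{thm:lift}\textup{(iv)}]
Let $\gamma_0$ be the constant term of $a_d(\GA)$, and let $\beta_a$ be the
coefficient of $q^{-\alpha_a}$ in $g_a^+$.  Note that
$K(q^{-\alpha_a})=q^{-\alpha_a}\sinh(\lambda_aX)/\lambda_a$.  Multiply
\eqref{eq:main} for $\GA$ by $\ii\e^{-U}$, and put $q=0$ and $X=\ii x$.  The
result is
\[
 f(x):=\frac{\e^{\ell x^2/24}}x-\frac1{2\sin(x/2)}
 =\sum_{a=1}^d\beta_a\frac{\sin\lambda_ax}{\lambda_a}
 +(-1)^d\gamma_0x^\ell+O(x^{\ell+2}).
\]
The operator $P=\partial_x\prod_{a=1}^d(\partial_x^2+\lambda_a^2)$ is monic of
order $\ell$ and kills the sines.  Hence
\begin{equation}
 (-1)^d\ell!\,\gamma_0=(Pf)(0).
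 \label{eq:gamma}
\end{equation}
The coefficients of $P$ are nonnegative, so it suffices to show that those of
$x,x^3,\ldots,x^\ell$ in $f$ are positive.  We have
\[
 \frac x{2\sin(x/2)}=\prod_{m\ge1}\Bigl(1-\frac{x^2}{(2\pi m)^2}\Bigr)^{-1},
 \qquad \sum_{m\ge1}\frac1{(2\pi m)^2}=\frac1{24}.
\]
The coefficient of $x^{2j}$ in this product is thus at most $24^{-j}$.  In
$\e^{\ell x^2/24}$ it is $24^{-j}\ell^j/j!$, which is larger for
$1\le j\le d+1$ because $d+1<\ell$.  So $(-1)^d\gamma_0>0$.  Finally, a lift
with $a_0=\cdots=a_{d-1}=0$ equals $\GA$ by (i), and therefore has $a_d\ne0$.
\end{proof}

\begin{remark}[A check at $k=2$]
For $\ell=3$ one has $f=x/12+19x^3/2880+\cdots$, so \eqref{eq:gamma} gives
$\gamma_0=-29/2880$.  The coefficient of $X$ in \eqref{eq:PDE} reads
$6a_1+E_4/16=E_4/480$, which gives $a_1(\GA)=-29E_4/2880$ independently.
\end{remark}

\section{The principal part and the shadow}
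\label{sec:principal}

Formula \eqref{eq:solution} already contains the principal part.

\begin{proof}[Proof of Theorem~\ref{thm:rademacher}\textup{(i)} and
\textup{(ii)}]
By \eqref{eq:solution}, the principal part has the stated form with
$p_a(m)=-[q^{m-\alpha_a}]g_a^+\in\Q$.  The vector $\bg^+$ depends only on
$A-\e^{-U}/X$ modulo $X^\ell$, that is, on
$\rjet_1^+,\ldots,\rjet_{2d-1}^+$.  The congruence for $R_k$ says that
$A\equiv1/(2\sinh(X/2))\pmod{q^k}$, which is visible in \eqref{eq:A-series}.
Since $\alpha_a<k$, Lemma~\ref{lem:inversion} with $N=k$ gives
\[
 p_a(m)=[q^{m-\alpha_a}]\;
 \mathcal I\Bigl(\frac{\e^{-U}}X-\frac1{2\sinh(X/2)}\Bigr)_a
 \qquad(0\le m<\alpha_a).
\]
No moment of the $k$-rank occurs in this formula.  This proves (i).

If two forms in $H_{3/2}^+(\sigma_\ell^\vee)$ have the same principal part,
their difference decays exponentially at the cusp by \eqref{eq:shape}.  It is
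square-integrable and harmonic, hence a cusp form by
Proposition~\ref{prop:spectrum}.  Conversely, adding a cusp form changes neither
the principal part nor the shadow.  This proves (ii).
\end{proof}

\section{Maass--Poincar\'e series and Rademacher convergence}
\label{sec:rademacher}

We write the Poincar\'e series as a cutoff of its seed plus a resolvent term.
The resolvent term is bounded in $L^2$ on vertical lines.  One of its Fourier
modes is the Kloosterman--Bessel series, and this bound is enough to prove
convergence.

\subsection{Whittaker seeds and Kloosterman sums}

Fix $1\le a,b\le d$, $\mu\in\Z-\alpha_a$ and $\nu\in\Z-\alpha_b$ with
$\mu<0<\nu$.  Implied constants may depend on these data and on $\ell$.  For
$s=\sigma+\ii t$ with $\sigma>1/2$, put $\Lambda(s)=\frac1{16}-(s-\frac12)^2$
and
\begin{align*}
 \phi_s(\tau)&=(4\pi|\mu|v)^{-3/4}M_{-3/4,\,s-1/2}(4\pi|\mu|v)\,e(\mu u),\\
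 \omega_s(v)&=(4\pi\nu v)^{-3/4}W_{3/4,\,s-1/2}(4\pi\nu v)/\Gamma(s+\tfrac34),
\end{align*}
where $M$ and $W$ are the Whittaker functions \cite[Section~13.14]{DLMF}.  Then
\[
 \Delta\phi_s=\Lambda(s)\phi_s,\qquad \phi_{3/4}=q^\mu,\qquad
 \omega_{3/4}=\e^{-2\pi\nu v}/\Gamma(\tfrac32).
\]
In weight $3/2$ and type $\sigma_\ell^\vee$, the vector $\phi_s\mathbf e_a$ is
invariant under $\widetilde T$ and $\widetilde S^2$.  For a seed $\phi$ with
this invariance, write
\[
 \mathbb P[\phi]=\sum_{\widetilde\gamma\in
 \langle\widetilde T,\widetilde S^2\rangle\backslash\Mp}
 (\phi\,\mathbf e_a)|\widetilde\gamma .
\]
As $v^{3/4}\phi_s\ll v^\sigma$ for $v\le2$, the series $\mathbb P[\phi_s]$
converges locally uniformly for $\sigma>1$.  The Maass--Poincar\'e series
$\mathbb P_{a,\mu}$ is the value at $s=3/4$ of its continuation, which is
constructed in Proposition~\ref{prop:continuation}.

For $c\ge1$ and $\delta\in(\Z/c\Z)^\times$, choose
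$\gamma=\left(\begin{smallmatrix}\delta^*&*\\c&\delta\end{smallmatrix}\right)
\in\SLtwo$ and let $\widetilde\gamma=(\gamma,\sqrt{c\tau+\delta})$, with the
principal root.  Put
\[
 S_c=S(a,\mu;b,\nu;c)=e(\tfrac18)\sum_\delta
 \bigl(\sigma_\ell^\vee(\widetilde\gamma)^{-1}\bigr)_{ba}\,
 e\Bigl(\frac{\mu\delta^*+\nu\delta}c\Bigr).
\]
Unitarity gives $|S_c|\le c$.  With $\beta=2\pi\sqrt{|\mu|\nu}$, we have the
classical integral
\begin{equation}
\begin{aligned}
 &\int_\R(c\tau)^{-3/2}\phi_s\Bigl(\frac{-1}{c^2\tau}\Bigr)e(-\nu u)\,du\\
 &\qquad=2\pi e(-\tfrac38)\Bigl(\frac\nu{|\mu|}\Bigr)^{1/4}
 \frac{\Gamma(2s)}c\,I_{2s-1}\Bigl(\frac{2\beta}c\Bigr)\omega_s(v);
\end{aligned}
 \label{eq:Hejhal}
\end{equation}
see \cite[Lemma~5.5, p.~357]{Hejhal} or \cite[Section~3]{JKK}.  Since
$\gamma\tau=\delta^*/c-1/(c(c\tau+\delta))$, unfolding gives, for $\sigma>1$,
\begin{equation}
 \int_0^1\mathbb P[\phi_s]_b\,e(-\nu u)\,du
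 =-2\pi\Bigl(\frac\nu{|\mu|}\Bigr)^{1/4}Z(s)\,\omega_s(v).
 \label{eq:mode}
\end{equation}
Here, with $L(w)=\sum_{c\ge1}S_cc^{-1-w}$,
\begin{equation}
 Z(s)=\Gamma(2s)\sum_{c\ge1}\frac{S_c}cI_{2s-1}\Bigl(\frac{2\beta}c\Bigr)
 =\sum_{j\ge0}\frac{\beta^{2s-1+2j}}{j!\,(2s)_j}L(2s-1+2j).
 \label{eq:Z}
\end{equation}
By the trivial bound on $S_c$, the part with $j\ge1$ converges absolutely in $c$
and $j$ for $\sigma>1/2$.  It is holomorphic there, and bounded for
$1/2<\sigma\le3/2$.

\begin{lemma}[Whittaker functions on vertical lines]
\label{lem:Whittaker}
Fix $\sigma_0>1/2$.  For $\sigma_0\le\sigma\le3/2$, $1\le v\le2$ and large
$|t|$,
\[
 \phi_s\ll1,\qquad \partial_v\phi_s\ll|t|,\qquad |\omega_s|\gg|t|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Kummer's series is
\[
 x^{-m-1/2}M_{\kappa,m}(x)
 =\e^{-x/2}\sum_{j\ge0}\frac{(m-\kappa+\frac12)_j}{(2m+1)_j}\frac{x^j}{j!}.
\]
Let $|\operatorname{Im}m|\to\infty$ with $\operatorname{Re}m$ bounded.  The
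quotient of Pochhammer symbols tends to $2^{-j}$, and is eventually at most
$2^j$ in modulus for all $j$.  So the right side tends to $1$ locally uniformly
in $x\in\C$, and its derivative tends to $0$.  This gives the first two bounds.
For the third, divide the connection formula
\[
 W_{3/4,\,s-1/2}=\frac{\Gamma(2s-1)}{\Gamma(s-\frac34)}M_{3/4,\,1/2-s}
 +\frac{\Gamma(1-2s)}{\Gamma(\frac14-s)}M_{3/4,\,s-1/2}
\]
by $\Gamma(s+\frac34)$.  By Stirling's formula the two terms have orders of
magnitude $|t|^{-1/2}$ and $|t|^{1/2-2\sigma}$, and the first dominates.
\end{proof}

\subsection{The resolvent formula}

Let $\mathfrak F$ be the standard fundamental domain.  Let $L^2$ be the space of
functions invariant in weight $3/2$ and type $\sigma_\ell^\vee$ with
$\|f\|^2=\int_{\mathfrak F}|f|^2v^{-1/2}\,du\,dv<\infty$.  Fix a smooth function
$\chi(v)$ with values in $[0,1]$, equal to $0$ for $v\le1$ and to $1$ for
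$v\ge2$.  By Proposition~\ref{prop:spectrum}, the set
\[
 \mathcal X=\{s\in(\tfrac12,\tfrac34):
 \Lambda(s)\text{ is an eigenvalue of $\Delta$ on }L^2\}
\]
is finite.  It depends only on $\ell$.

\begin{proposition}[Continuation with a bound]
\label{prop:continuation}
The functions $\mathbb P[\phi_s]$ and $Z(s)$ continue to $\sigma>1/2$,
holomorphically except for at most simple poles in $\mathcal X$, and
\eqref{eq:mode} persists for $1\le v\le2$.  In the range of
Lemma~\ref{lem:Whittaker}, $Z(s)\ll|t|^{1/2}$.  The value $\mathbb P_{a,\mu}$ at
$s=3/4$ lies in $H_{3/2}^+(\sigma_\ell^\vee)$ and has principal part
$q^\mu\mathbf e_a$.
\end{proposition}

\begin{proof}
For $\tau\in\mathfrak F$ and $c\ne0$ we have $\operatorname{Im}\gamma\tau\le1$.
So $\mathbb P[\chi\phi_s]=\chi\phi_s\mathbf e_a$ on $\mathfrak F$, and there the
source $f_s=(\Delta-\Lambda(s))\mathbb P[\chi\phi_s]$ is
\begin{equation}
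 f_s=-\bigl(2v^2\chi'\partial_v\phi_s+(v^2\chi''+\tfrac32v\chi')\phi_s\bigr)
 \mathbf e_a .
 \label{eq:source}
\end{equation}
It is holomorphic in $s$, supported in $1\le v\le2$, and has the single
frequency $\mu<0$.  Hence it is orthogonal to the cusp forms, and so to
$\ker\Delta$.

For $\sigma>1$ put $\mathcal E_s=\mathbb P[(1-\chi)\phi_s]$.  On $\mathfrak F$,
\[
 v^{3/4}|\mathcal E_s|\ll1+\sum_{c\ge1}\sum_{\delta\in\Z}
 \frac{v^\sigma}{|c\tau+\delta|^{2\sigma}}\ll1,
\]
so $\mathcal E_s\in L^2$.  Also $(\Delta-\Lambda(s))\mathcal E_s=-f_s$ and
$\Lambda(s)\notin[0,\infty)$.  By Proposition~\ref{prop:spectrum},
\begin{equation}
 \mathbb P[\phi_s]=\mathbb P[\chi\phi_s]+\mathcal E_s,\qquad
 \mathcal E_s=-(\Delta-\Lambda(s))^{-1}f_s .
 \label{eq:resolvent}
\end{equation}
We may take the resolvent on $(\ker\Delta)^\perp$, where the spectrum is
discrete and positive.  In the half-plane $\sigma>1/2$, the number $\Lambda(s)$
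is positive only for $s\in(\frac12,\frac34)$, and $\Lambda'(s)\ne0$.  So
\eqref{eq:resolvent} continues $\mathbb P[\phi_s]$ as claimed.  In the range of
Lemma~\ref{lem:Whittaker}, self-adjointness and \eqref{eq:source} give
\begin{equation}
 \|\mathcal E_s\|\le\frac{\|f_s\|}{|\operatorname{Im}\Lambda(s)|}
 =\frac{\|f_s\|}{(2\sigma-1)|t|}\ll1 .
 \label{eq:bounded}
\end{equation}

The map $\Phi f=\int_0^1f_b\,e(-\nu u)\,du$ is bounded from $L^2$ to
$L^2([1,2])$.  The term $\mathbb P[\chi\phi_s]$ does not contribute to this
mode for $v\ge1$.  So \eqref{eq:mode} says that
\[
 \Phi\mathcal E_s=-2\pi(\nu/|\mu|)^{1/4}Z(s)\,\omega_s\qquad(\sigma>1).
\]
The vector $\omega_s\in L^2([1,2])$ is holomorphic in $s$ and never zero.  By the
identity theorem, $\Phi\mathcal E_s$ remains a multiple of $\omega_s$ for
$\sigma>1/2$.  This continues $Z(s)$, with no poles beyond those of
$\mathcal E_s$.  By \eqref{eq:bounded} and Lemma~\ref{lem:Whittaker},
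$Z(s)\ll|t|^{1/2}$.

At $s=3/4$ we have $\Delta\mathbb P_{a,\mu}=0$, so $\mathbb P_{a,\mu}$ is smooth.
Also $\mathbb P_{a,\mu}-q^\mu\mathbf e_a$ is square-integrable over $v\ge2$.  A
harmonic Fourier mode of frequency $r\ne0$ grows exponentially unless it is a
multiple of $q^r$ with $r>0$, or of $\Gamma(-\frac12,4\pi|r|v)q^r$ with $r<0$.
Hence $\mathbb P_{a,\mu}$ has the shape \eqref{eq:shape} and the stated
principal part.
\end{proof}

\subsection{Cancellation and the Rademacher formula}

It remains to pass from the continuation of $Z$ to the series itself.  We use
Landau's differencing argument.

\begin{proposition}[Power saving]
\label{prop:cancellation}
There is $0<\varepsilon\le1/12$, depending only on $\ell$, such that
$\Sigma(x):=\sum_{c\le x}S_c/c\ll x^{1/2-\varepsilon}$ for $x\ge1$.
\end{proposition}

\begin{proof}
Choose $0<w_0\le1/12$ smaller than every element of
$2\mathcal X-1\subset(0,\frac12)$.  By \eqref{eq:Z} and
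Proposition~\ref{prop:continuation}, $L(w)$ continues to
$\operatorname{Re}w>0$ with at most simple poles in $2\mathcal X-1$, and
$L(w)\ll|w|^{1/2}$ for $w_0\le\operatorname{Re}w\le2$ and large $|w|$.

Put $h=x^{1/3}$.  Since $|S_c/c|\le1$, Mellin inversion gives
\[
 \Sigma(x)+O(h)=\frac1h\int_x^{x+h}\Sigma(x')\,dx'
 =\frac1{2\pi\ii}\int_{\operatorname{Re}w=2}L(w)\,
 \frac{(x+h)^{w+1}-x^{w+1}}{h\,w(w+1)}\,dw .
\]
In the strip, the last fraction is
$\ll x^{\operatorname{Re}w}\min(|w|^{-1},x^{2/3}|w|^{-2})$.  We may therefore
move the line to $\operatorname{Re}w=w_0$.  Splitting the new integral at
$|w|=x^{2/3}$ bounds it by $O(x^{w_0+1/3})=O(x^{5/12})$.  Each
$s\in\mathcal X$ contributes a residue $O(x^{2s-1})$, and $2s-1<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rademacher}\textup{(iii)}]
By Proposition~\ref{prop:continuation}, $\GP$ lies in
$H_{3/2}^+(\sigma_\ell^\vee)$ and has the same principal part as $\GA$.  By
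part~(ii), its shadow is $-\bTh$ and $\GA-\GP$ is a cusp form.  Subtract the
identities \eqref{eq:main} for $\GP$ and $\GA$.  The $d$ normalization
conditions and Lemma~\ref{lem:inversion} then give
\[
 \GA-\GP=-2\pi\ii\sqrt{\frac2\ell}\;
 \mathcal I\Bigl(\e^{-U}\sum_{0\le n<d}a_n(\GP)X^{2n+1}\Bigr).
\]

By Proposition~\ref{prop:cancellation} and partial summation, the Dirichlet
series $L(w)$ converges locally uniformly for
$\operatorname{Re}w>1/2-\varepsilon$, with tail $O(C^{-\varepsilon})$ at
$w=1/2$.  So the series over $c$ in \eqref{eq:Z} converges for
$\sigma>3/4-\varepsilon/2$, and equals the continuation of $Z$ there by the
identity theorem.  At $s=3/4$ the terms with $j\ge1$ have tail $O(C^{-3/2})$.
Since $\omega_{3/4}=\e^{-2\pi\nu v}/\Gamma(\frac32)$, formula \eqref{eq:mode} at
$s=3/4$ is \eqref{eq:rademacher}.
\end{proof}

\section*{Conclusion}

Up to the factor $-2\pi\ii\sqrt{2/\ell}$, the canonical lift is the explicit
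function $\mathcal I(A-\e^{-U}/X)+\bg^-$.  Its modularity follows from the
uniqueness of the solution of a linear system, and its arithmetic properties
follow from \eqref{eq:main}.  The Rademacher formula follows from
\eqref{eq:resolvent}.  That argument uses only that $\sigma_\ell^\vee$ is
unitary, compatible with weight $3/2$, and without $\widetilde T$-fixed
vectors.

\appendix

\section{The Laplacian in the absence of a zero frequency}
\label{app:spectrum}

The following facts belong to the spectral theory of Roelcke \cite{Roelcke};
compare \cite[Appendix~A]{JJ}.  We give the usual cutoff proof.

\begin{proposition}[Self-adjointness, kernel, and discreteness]
\label{prop:spectrum}
On the domain $\{f\in L^2:\Delta f\in L^2\}$, with $\Delta$ taken in the sense
of distributions, $\Delta$ is self-adjoint and nonnegative.  Its resolvent is
compact, and its kernel is $S_{3/2}(\sigma_\ell^\vee)$.
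\end{proposition}

\begin{proof}
Put $Q(f)=\int_{\mathfrak F}|(\partial_u+\ii\partial_v)f|^2v^{3/2}\,du\,dv$.  On
smooth $f$ with compact support in the quotient, $\Delta$ is symmetric and
$\langle\Delta f,f\rangle=Q(f)\ge0$.  For $Y\ge1$ let $\psi=1-\chi(v/Y)$ on
$\mathfrak F$.  For any smooth $f\in L^2$, integration by parts gives
\[
 Q(\psi f)=\operatorname{Re}\langle\Delta f,\psi^2f\rangle+\|v\psi'f\|^2 .
\]
The function $v\psi'$ is bounded independently of $Y$ and is supported in
$v\ge Y$, so the last term tends to $0$ as $Y\to\infty$.

Eigenfunctions of $\Delta$ are smooth by ellipticity.  If $f\in L^2$ and
$\Delta f=-f$, the identity forces $f=0$.  So $\Delta$ is essentially
self-adjoint on compactly supported functions, and its closure has the stated
domain.  If $\Delta f=0$, the identity gives $Q(f)=0$.  Then $f$ is holomorphic,
and square-integrability leaves only positive frequencies.  Thus $f$ is a cusp
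form.  Conversely, cusp forms lie in the kernel.

Now let $f$ be smooth and compactly supported in $v\ge Y$, with componentwise
Fourier modes $f_r(v)e(ru)$.  Integrating the cross term by parts gives
\[
 Q(f)=\sum_r\int|f_r'+2\pi rf_r|^2v^{3/2}dv
 \ge\sum_r\int(4\pi^2r^2v^2-3\pi rv)|f_r|^2v^{-1/2}dv .
\]
The frequencies $r$ are bounded away from $0$, so the right side is
$\gg Y^2\|f\|^2$ for large $Y$.  For an arbitrary compactly supported smooth
$f$, apply this to $(1-\psi)f$ to get
\[
 \|(1-\psi)f\|^2\ll Y^{-2}\bigl(Q(f)+\|f\|^2\bigr).
\]
A set on which $Q(f)+\|f\|^2$ is bounded therefore has uniformly small tails at
the cusp.  It is also locally bounded in $H^1$, since
$\partial_u+\ii\partial_v$ is elliptic.  By Rellich's theorem it is relatively
compact in $L^2$.  Hence the resolvent is compact.
\end{proof}

\end{document}
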